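\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[Entropy and the first \v{C}ech cohomology]{A short proof of the entropy bounds from the first \v{C}ech cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37B40, 55N05}

\begin{document}

\begin{abstract}
Let $f$ be a continuous self-map of a compact space $X$ and let $\lambda$ be an eigenvalue of $f^*$ on $\check{H}^1(X;\mathbb C)$ with $|\lambda|>1$. Hern\'andez-Corbato, Nieves-Rivera, Ruiz del Portal and S\'anchez-Gabites showed that the entropy of $f$ is at least $\log|\lambda|$ if $X$ is locally connected, and at least $(\log|\lambda|)/d$ in general, where $d$ is the degree of $\lambda$ over $\mathbb Q$. We derive both bounds directly from the definition of a \v{C}ech cocycle. No homology theory is needed, and Schmidt's theorem on Diophantine approximation is replaced by the fact that the norm of a nonzero algebraic integer is a nonzero integer. As a complement, we show that for $d\ge 2$ the constant $1/d$ can be raised to $1/(d-1)$ and no further.
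\end{abstract}

\maketitle

\section{Introduction}

Topological entropy \cite{adler} records how fast the number of distinguishable orbit segments of a map $f\colon X\to X$ grows with their length. It can seldom be computed exactly, which makes lower bounds of an algebraic nature valuable.

Shub \cite{shub} proposed the logarithm of the spectral radius in homology as such a bound for smooth maps of compact manifolds. Yomdin \cite{yomdin} confirmed this for $C^\infty$ maps, while a recent preprint \cite{openai} presents a noninvertible $C^1$ counterexample. In degree one smoothness is irrelevant: Manning \cite{manning} showed that $h(f)\ge\log|\lambda|$ for each eigenvalue $\lambda$ of a continuous map on the first homology group, provided that the space is locally well behaved. A variant for a scaled homology appears in \cite{hou}, and applications to attractors in \cite{averna}.

Hern\'andez-Corbato, Nieves-Rivera, Ruiz del Portal and S\'anchez-Gabites \cite{hnrs} carried this result over to all compact spaces by taking $\lambda$ to be an eigenvalue in \v{C}ech cohomology. They obtained Manning's inequality for locally connected spaces and, with no local hypothesis, the inequality $h(f)\ge(\log|\lambda|)/d$, where $d$ is the degree of $\lambda$. These are Theorems \ref{thm:lc} and \ref{thm:general} below. Their proof, the only one we know of, builds an integral of Alexander--Spanier classes over \v{C}ech homology classes and relies on its nondegeneracy, on cocycles with finite image and on a decomposition of homology classes into simple cycles. The general case also requires an eigenvector assembled from rational classes and a deep theorem of Schmidt \cite{schmidt} on the simultaneous approximation of algebraic numbers.

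The purpose of this note is to prove the two theorems without those tools. We fix one cocycle on one finite covering and add up its values along closed paths of itineraries. Each step forward in time multiplies such a sum by $\lambda$. Hence, if $N$ itineraries suffice to describe all orbits up to time $n$, we find a nonzero sum of size $O(N|\lambda|^{-n})$. We can arrange for this sum to be an algebraic integer of $\mathbb Q(\lambda)$, and its other $d-1$ conjugates are then $O(N)$. The product of all the conjugates has modulus at least $1$, so $|\lambda|^n=O(N^d)$.

The overall plan is taken from \cite{hnrs}: to evaluate an eigenvector on a cycle no longer than the size of a covering, and to keep the result away from zero either by connectedness or by arithmetic. In particular, our treatment of the locally connected case is a condensed form of theirs, which in turn follows Manning. The estimate by the norm is the classical one of Liouville. (A comment left in the arXiv source of \cite{hnrs} mentions a use of Liouville's inequality that leads to the weaker constant $1/(d^3+2d+1)$.) What we add is the reduction to a single identity between \v{C}ech cochains and the choice of a cocycle with values in $\mathbb Q(\lambda)$ itself, which allows the norm to give the full bound.

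Section \ref{sec:background} fixes the definitions and Section \ref{sec:bounds} proves both theorems. Section \ref{sec:sharp}, on which nothing else depends, determines the best constant in the general case. That result appears to be new.

\section{Background on \v{C}ech cohomology and entropy}\label{sec:background}

Throughout, $X$ is a compact space, not necessarily Hausdorff, and $f\colon X\to X$ is continuous. A \emph{covering} is a finite indexed family $\mathcal U=(U_a)_{a\in A}$ of open sets whose union is $X$.

\subsection{Cocycles and paths}

Two indices $a,a'$ are \emph{adjacent} if $U_a\cap U_{a'}\neq\emptyset$. A \emph{cocycle} on $\mathcal U$ is a complex function $c$ on the ordered pairs of adjacent indices such that
\begin{equation}\label{eq:cocycle}
c(a,a')+c(a',a'')=c(a,a'')\quad\text{whenever } U_a\cap U_{a'}\cap U_{a''}\neq\emptyset .
\end{equation}
In particular $c(a,a)=0$ and $c(a',a)=-c(a,a')$. It is a \emph{coboundary} if $c(a,a')=b(a')-b(a)$ for some $b\colon A\to\mathbb C$. Cocycles modulo coboundaries form the vector space $H^1(\mathcal U)$.

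If $\mathcal V$ refines $\mathcal U$, cocycles are pulled back by assigning to each member of $\mathcal V$ a member of $\mathcal U$ that contains it. The resulting \emph{restriction} $H^1(\mathcal U)\to H^1(\mathcal V)$ is independent of the assignment, and $\check H^1(X;\mathbb C)$ is the direct limit of these spaces. The map $f^*$ is obtained by reading a cocycle on $\mathcal U$ as a cocycle on $f^{-1}\mathcal U=(f^{-1}U_a)_{a\in A}$. This is the standard definition \cite[Chapter IX]{es}, and by \cite{dowker} it agrees with the Alexander--Spanier description used in \cite{hnrs}.

A \emph{path} of length $\ell$ in $\mathcal U$ is a sequence $\gamma=(a_0,\ldots,a_\ell)$ in which consecutive indices are adjacent. It is \emph{closed} if $a_\ell=a_0$. We write
\[
c(\gamma)=c(a_0,a_1)+\cdots+c(a_{\ell-1},a_\ell).
\]

\begin{lemma}\label{lem:path}
Let $c$ be a cocycle on a covering with $N$ members. If $c$ is not a coboundary, then $c(\gamma)\neq0$ for some closed path $\gamma$ of length at most $N$.
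\end{lemma}

\begin{proof}
Suppose that $c$ vanishes on all closed paths. Choose a base index in each component of the adjacency graph and let $b(a)$ be the value of $c$ on any path from a base index to $a$. Then $b$ is well defined and $c(a,a')=b(a')-b(a)$, a contradiction. So there is a shortest closed path $\gamma=(a_0,\ldots,a_\ell)$ with $c(\gamma)\ne0$. The indices $a_1,\ldots,a_\ell$ are distinct, since otherwise $\gamma$ would split into two shorter closed paths whose values add up to $c(\gamma)$.
\end{proof}

\subsection{Itineraries and entropy}

Given $\mathcal U=(U_a)_{a\in A}$, each word $v=v_0\ldots v_n\in A^{n+1}$ determines the open set
\[
[v]=U_{v_0}\cap f^{-1}U_{v_1}\cap\cdots\cap f^{-n}U_{v_n}
\]
of points with itinerary $v$. These sets form a covering indexed by words, so we may speak of adjacent words and of paths of words. Let $\mathcal V_n\subseteq A^{n+1}$ be a smallest collection of words whose sets cover $X$. We regard $\mathcal V_n$ as a covering and denote its cardinality by $N_n$. The limit
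\[
h(f,\mathcal U)=\lim_{n\to\infty}\frac1n\log N_n
\]
exists, and the entropy $h(f)$ is its supremum over all $\mathcal U$ \cite{adler}.

\section{The bounds on entropy}\label{sec:bounds}

These are the two theorems of \cite{hnrs}. In both, $\lambda$ is an eigenvalue of $f^*\colon\check H^1(X;\mathbb C)\to\check H^1(X;\mathbb C)$ with $|\lambda|>1$.

\begin{theorem}\label{thm:lc}
If the compact space $X$ is locally connected, then $h(f)\ge\log|\lambda|$.
\end{theorem}

\begin{theorem}\label{thm:general}
For any compact space $X$, the number $\lambda$ is algebraic and $h(f)\ge(\log|\lambda|)/d$, where $d=[\mathbb Q(\lambda):\mathbb Q]$.
\end{theorem}

\subsection{Common part of the proofs}

\textbf{Step 1.} \emph{There are a covering $\mathcal U=(U_a)_{a\in A}$, a cocycle $c$ on $\mathcal U$ with nonzero class in $\check H^1(X;\mathbb C)$, and a function $b\colon A^2\to\mathbb C$ such that
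\begin{equation}\label{eq:eigen}
c(v_1,w_1)-\lambda\,c(v_0,w_0)=b(w_0w_1)-b(v_0v_1)
\end{equation}
for all adjacent words $v_0v_1$ and $w_0w_1$. If $X$ is locally connected, the sets $U_a$ can be taken connected.}

Represent an eigenvector by a class $\zeta\in H^1(\mathcal W)$, for some covering $\mathcal W$. The classes $f^*\zeta$ and $\lambda\zeta$ agree in the direct limit, so they have the same restriction to some common refinement $\mathcal U$ of $f^{-1}\mathcal W$ and $\mathcal W$. If $X$ is locally connected, the components of the members of $\mathcal U$ are open, and we replace $\mathcal U$ by finitely many of them that cover $X$. Let $c$ be a cocycle on $\mathcal U$ representing the restriction of $\zeta$. On the covering by two-letter words, the cocycles $c(v_1,w_1)$ and $\lambda c(v_0,w_0)$ represent the restrictions of $f^*\zeta$ and $\lambda\zeta$. That covering refines $\mathcal U$, so the two cocycles differ by a coboundary. This is \eqref{eq:eigen}.

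\medskip

\textbf{Step 2.} Let $\gamma$ be a path of words in $A^{n+1}$, from $v$ to $w$. Since $f^k$ carries intersecting sets to intersecting sets, the letters in position $k$ of these words form a path $\gamma_k$ in $\mathcal U$. Likewise, the subwords in positions $k,k+1$ form a path of two-letter words. Summing \eqref{eq:eigen} along the latter gives
\begin{equation}\label{eq:step}
c(\gamma_{k+1})-\lambda\,c(\gamma_k)=b(w_kw_{k+1})-b(v_kv_{k+1})\qquad(0\le k<n).
\end{equation}
The right-hand side vanishes when $v=w$. Hence a \emph{closed} path $\gamma$ of length $\ell$ satisfies
\begin{equation}\label{eq:closed}
c(\gamma_k)=\lambda^kc(\gamma_0)\quad(0\le k\le n),\qquad\text{and so}\qquad|\lambda|^n\,|c(\gamma_0)|\le\ell\max|c| .
\end{equation}

\subsection{Proof of Theorem \ref{thm:lc}}

By Lemma \ref{lem:path} there is a closed path $\alpha=(a_0,\ldots,a_s)$ in $\mathcal U$ with $c(\alpha)\neq0$. We read its subscripts modulo $s$. Given $n$, choose for each $i$ a word $v^i\in\mathcal V_n$ such that $[v^i]$ meets $U_{a_i}\cap U_{a_{i+1}}$.

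Both $[v^{i-1}]$ and $[v^i]$ meet the connected set $U_{a_i}$. Therefore some path in $\mathcal V_n$ leads from $v^{i-1}$ to $v^i$ with consecutive sets intersecting inside $U_{a_i}$, and a shortest such path has length less than $N_n$. By \eqref{eq:cocycle}, consecutive words $v,w$ on it satisfy
\[
c(v_0,w_0)=c(a_i,w_0)-c(a_i,v_0).
\]
Join these $s$ paths into a closed path $\gamma$ of length at most $sN_n$. Telescoping, regrouping and using \eqref{eq:cocycle} once more, we get
\begin{align*}
c(\gamma_0)&=\sum_i\big(c(a_i,v^i_0)-c(a_i,v^{i-1}_0)\big)\\
&=\sum_i\big(c(a_i,v^i_0)-c(a_{i+1},v^i_0)\big)=\sum_ic(a_i,a_{i+1})=c(\alpha).
\end{align*}
Now \eqref{eq:closed} gives $|\lambda|^n|c(\alpha)|\le sN_n\max|c|$ for all $n$, whence $h(f,\mathcal U)\ge\log|\lambda|$. \qed

\subsection{Proof of Theorem \ref{thm:general}}\label{sub:general}

The cocycle $c(v_0,w_0)$ on $\mathcal V_n$ is not a coboundary, because it has the same \v{C}ech class as $c$. Thus Lemma \ref{lem:path} provides, for each $n$, a closed path $\gamma$ in $\mathcal V_n$ of length at most $N_n$ with
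\[
p:=c(\gamma_0)\neq0 .
\]
By \eqref{eq:closed}, the numbers $p,\lambda p,\ldots,\lambda^np$ lie in the $\mathbb Q$-span of the finitely many values of $c$. For large $n$ they are linearly dependent over $\mathbb Q$, so $\lambda$ is algebraic.

We may assume that the values of $c$ are algebraic integers of $K=\mathbb Q(\lambda)$. Indeed, take a basis $e_1,\ldots,e_r$ of the $K$-span of the values of $c$ and $b$, and write $c=\sum e_jc_j$ and $b=\sum e_jb_j$ with $K$-valued $c_j$ and $b_j$. Equations \eqref{eq:cocycle} and \eqref{eq:eigen} are linear with coefficients in $K$, so every pair $(c_j,b_j)$ satisfies them. Some $c_j$ has a nonzero class in $\check H^1(X;\mathbb C)$, since $c$ does. Replace $(c,b)$ by that pair, multiplied by a positive integer that clears denominators, and choose $\gamma$ and $p$ as above for the new cocycle.

Let $\sigma$ run over the $d$ embeddings $K\to\mathbb C$, and let $B$ be the maximum of $|\sigma(t)|$ over all $\sigma$ and all values $t$ of $c$. As $p$ is a sum of at most $N_n$ values of $c$, we have $|\sigma(p)|\le BN_n$ for every $\sigma$. For the inclusion $K\subset\mathbb C$, \eqref{eq:closed} gives the better estimate $|p|\le|\lambda|^{-n}BN_n$. The norm of the nonzero algebraic integer $p$ is a nonzero integer, so
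\[
1\le\prod_\sigma|\sigma(p)|\le|\lambda|^{-n}(BN_n)^d .
\]
Since $B$ does not depend on $n$, it follows that $h(f,\mathcal U)\ge(\log|\lambda|)/d$. \qed

\section{How much is lost without local connectedness?}\label{sec:sharp}

The proofs of Theorems \ref{thm:lc} and \ref{thm:general} are now complete. One may still ask whether the degree of $\lambda$ has to appear in the second bound. It does, and applying \eqref{eq:step} to paths that are not closed yields the exact constant.

\begin{theorem}\label{thm:sharp}
In Theorem \ref{thm:general}, if $d\ge2$ then $h(f)\ge(\log|\lambda|)/(d-1)$. For each $d\geq 2$ the constant $1/(d-1)$ is the largest possible, even among homeomorphisms of metric continua.
\end{theorem}

Thus Manning's inequality holds on every compact space when $d\le2$, and can fail for each $d\ge3$.

\subsection{The lower bound}

Keep $c$, $b$ and $B$ from Subsection \ref{sub:general}. We may assume that $h(f,\mathcal U)<\log|\lambda|$, so that $N_m|\lambda|^{-m}\to0$. Fix $n$ and take $m>n$. The words $v_0\ldots v_nw_{n+1}\ldots w_m$ with $v\in\mathcal V_n$ and $w\in\mathcal V_m$ form a covering with at most $N_nN_m$ members. Call $v$ the \emph{head} of such a word.

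Let $\gamma$ be a shortest path in this covering such that $p:=c(\gamma_0)\ne0$ and the first and last words have the same head. By Lemma \ref{lem:path} it exists and has length $\ell\le N_nN_m$. Denote by $t_j$ the sum of $c$ over the first $j$ steps of $\gamma_0$. If $i<j<\ell$ and the words reached after $i$ and $j$ steps have the same head, then $t_i=t_j$ by minimality. So the sequence $0=t_0,\ldots,t_{\ell-1}$ takes at most $N_n$ distinct values, and each new one is an earlier one plus a value of $c$. Consequently $p=t_\ell$ is a sum of at most $N_n$ values of $c$, and taking its norm gives
\begin{equation}\label{eq:below}
1\le|p|\,(BN_n)^{d-1}.
\end{equation}

The right-hand side of \eqref{eq:step} vanishes for $k<n$, because the heads agree, and has modulus at most $2\max|b|$ for $n\le k<m$. Solving backwards from $k=m$ and summing a geometric series, as in the construction of semiconjugacies by Franks \cite{franks}, we obtain
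\[
|\lambda|^n|p|=|c(\gamma_n)|\le|\lambda|^{n-m}|c(\gamma_m)|+C\le|\lambda|^{n-m}BN_nN_m+C,
\]
where $C=2\max|b|/(|\lambda|-1)$. Eliminate $|p|$ by means of \eqref{eq:below} and let $m\to\infty$. The result is $|\lambda|^n\le C(BN_n)^{d-1}$ for every $n$, so $h(f,\mathcal U)\ge(\log|\lambda|)/(d-1)$.

\subsection{The examples}

We use inverse limits of graph maps, in the manner of Williams \cite{williams}, and run the dynamics backwards. The choice was suggested by the asymptotically negligible classes of Clark and Sadun \cite{clarksadun}.

Fix integers $d\ge2$ and $k\ge3$ and put $P(t)=t^d-kt-1$. Since $P(1)<0$, there is a root $L>1$, and $L^{d-1}=k+1/L<k+1$. Since $P(0)<0<P(-2/k)$, there is also a root $\mu\in(-2/k,0)$. The number $\lambda=1/\mu$ satisfies $|\lambda|>k/2$ and is a root of $t^d+kt^{d-1}-1$. This polynomial is irreducible, by Perron's argument: Rouch\'e's theorem puts its other $d-1$ roots in the open unit disc, so a nonconstant monic factor in $\mathbb Z[t]$ not vanishing at $\lambda$ would have a nonzero constant term of modulus less than $1$. Hence $\lambda$ has degree $d$.

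Let $G$ be a wedge of circles $S_1,\ldots,S_d$ of lengths $1,L,\ldots,L^{d-1}$. Let $g\colon G\to G$ fix the wedge point, send $S_j$ to $S_{j+1}$ for $j<d$, and send $S_d$ to the loop $S_1S_2^k$, always at constant speed $L$. This is possible because $1+kL=L^d$. Being an $L$-Lipschitz map of a finite graph, $g$ has $(n,\epsilon)$-spanning sets of size $O(L^n/\epsilon)$, so $h(g)\le\log L$. The characteristic polynomial of $g^*$ on $H^1(G;\mathbb C)$ is $P$.

Consider the metric continuum $X=\varprojlim(G,g)$ and the homeomorphism $\tilde g$ that applies $g$ to every coordinate. Set $f=\tilde g^{-1}$. Every covering of $X$ is refined by the preimage of a covering of $G$ under a coordinate projection, so $h(f)=h(\tilde g)\le h(g)\le \log L$. Since $g^*$ is invertible, the continuity of \v{C}ech cohomology \cite[Chapter X]{es} identifies $\check H^1(X;\mathbb C)$ with $H^1(G;\mathbb C)$ and $\tilde g^*$ with $g^*$. Therefore $\lambda=1/\mu$ is an eigenvalue of $f^*$, and
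\[
\frac{h(f)}{\log|\lambda|}\le\frac1{d-1}\cdot\frac{\log(k+1)}{\log(k/2)} .
\]
The right-hand side tends to $1/(d-1)$ as $k\to\infty$, which completes the proof of Theorem \ref{thm:sharp}. \qed

\end{document}
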